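\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{note*}{Note}
\newtheorem*{notation*}{Notation}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\e}{\mathbf e}
\newcommand{\bT}{\mathbf T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\Conn}{\mathbf{Conn}}
\newcommand{\Lag}{\mathbf{Lag}}
\newcommand{\Isot}{\mathbf{Isot}}
\newcommand{\Full}{\mathbf{Full}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\graph}{\operatorname{gr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Red}{\operatorname{Red}}
\newcommand{\step}[1]{\underline{#1 step}:}

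\begin{document}

\title{Maximal monoidal categories\\ in symplectic microgeometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the symplectic micromorphisms of Cattaneo, Dherin and Weinstein
to germs of symplectic manifolds around arbitrary closed submanifolds, and we
place them in a list of sixteen symmetric monoidal categories. For connected
cores, none of the sixteen can be enlarged. For connected lagrangian cores, the
list is complete: every monoidal category of canonical relations containing the
symplectomorphism germs lies in one of them. Transversality is not assumed; we
prove that it is forced.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Symplectomorphisms are too rigid to be the only morphisms of symplectic
geometry. Reduction, the cotangent lift of a smooth map and the multiplication
of a symplectic groupoid are all described by canonical relations, that is, by
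lagrangian submanifolds of a product $\overline M\times N$. One would like
quantization to be a functor that takes these relations to linear operators and
cartesian products to tensor products. The domain of such a functor has to be a
monoidal category, and canonical relations do not form one, since the composite
of two of them may be singular.

Two kinds of remedies are known. The first admits morphisms that are not
submanifolds: formal strings of relations \cite{WW,LW}, derived correspondences
\cite{AB}, or Kuranishi spaces \cite{Kim}. The second keeps submanifolds and
their usual composition, but only for a special class of relations. Linear
canonical relations form such a class \cite{GS}, and so do reductions and their
transposes \cite{Wnote}. Cattaneo, Dherin and Weinstein \cite{CDW1} found a new
one by passing to germs $[M,A]$ of symplectic manifolds around lagrangian
submanifolds, called cores. A symplectic micromorphism from $[M,A]$ to $[N,B]$
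is a germ of a canonical relation that meets $A\times N$ transversally in the
graph of a map $B\to A$. Their main theorem says that micromorphisms form a
symmetric monoidal category with initial unit. This category is the setting of
the sequels \cite{CDW2,CDW3,CDW4}, and it has a formal analog in Voronov's thick
morphisms \cite{Vor}.

Weinstein remarks in \cite[Section 1.1]{Wcat} that remedies of the second kind,
which impose conditions on one relation at a time, are hard to come by. The
known conditions are sufficient ones, and it is natural to ask how far they can
be relaxed. In this paper, we find all the best possible conditions for germs
around connected lagrangian submanifolds, and also for connected symplectic
manifolds. We ask only that the class of relations contain the isomorphisms and
be closed under products and composition. Such a class will be called
admissible.

\subsection*{Enlargement}

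Consider a germ of a canonical relation $V$ around a closed submanifold
$K\subset A\times B$. At the source, we may ask that $K\to A$ be a submersion,
that it be injective, that it be proper, or that $V\to M$ be transverse to $A$.
The same four conditions make sense at the target. Choosing one side for each
condition gives sixteen classes. We prove that each is a symmetric monoidal
category, with no assumption on how the symplectic forms restrict to the cores
(Theorem~\ref{thm:category}). One of them contains the category of \cite{CDW1}.
On germs around arbitrary connected cores, each of the sixteen is a maximal
admissible class (Theorem~\ref{thm:maximal}).

\subsection*{Classification}

We show that all compositions in an admissible class are transverse and embedded
(Theorem~\ref{thm:necessity}). This gives a converse to the main theorem of
\cite{CDW1} (Corollary~\ref{cor:converse}). It also leads to our main result:
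\emph{for connected lagrangian cores, every admissible class lies in one of the
sixteen} (Theorem~\ref{thm:main}). For connected isotropic cores there are
exactly thirty-two maximal classes, and in the symplectic ``category'' of
connected manifolds there are exactly four (Theorem~\ref{thm:macro}). For
arbitrary cores we do not describe all the maximal classes, but we prove that no
finite list can be complete (Theorem~\ref{thm:infinite}).

The composition argument of Section~\ref{sec:composition} follows the plan of
\cite[Section 3.3]{CDW1}. The idea of treating the injectivity and surjectivity
of a relation and of its transpose as separate conditions is taken from
\cite{Wnote}, where reductions are also required to be proper on one side.

\section{Microfolds with arbitrary cores}

Manifolds are Hausdorff, second countable and of pure dimension, and
submanifolds are embedded. We use the language of \cite{CDW1}, with closed cores
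as in \cite{CDW2,Wcat}, but we no longer require the cores to be lagrangian.

\begin{defn}
A \textbf{symplectic microfold} $[M,A]$ is the germ of a symplectic manifold $M$
around a nonempty closed submanifold $A$, its \textbf{core}. We call it
\textbf{connected}, \textbf{lagrangian} or \textbf{isotropic} if $A$ is, and
\textbf{full} if $A=M$. An \textbf{isomorphism} is a symplectomorphism germ that
takes core onto core.
\end{defn}

The tensor product is $[M,A]\otimes[N,B]=[M\times N,A\times B]$, and its unit
$\E$ is the point.

\begin{defn}
A \textbf{canonical relation} $([V],K):[M,A]\to[N,B]$ consists of a closed,
possibly empty, submanifold $K\subset A\times B$, its core, and the germ around
$K$ of a lagrangian submanifold $V\subset\overline M\times N$ containing $K$.
The projections $K\to A$ and $K\to B$ are its \textbf{source leg} and
\textbf{target leg}.
\end{defn}

We often write $V$ for $([V],K)$. Tensor products of relations, the graph
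$\graph\Psi$ of an isomorphism, and the transpose $V^t:[N,B]\to[M,A]$ have their
evident meanings. At a point of $V$, we set
\[
\ker TV=\{v:(v,0)\in TV\},\qquad \ind TV=\{w:(0,w)\in TV\}.
\]
Since $TV$ is lagrangian, these are the symplectic orthogonals of its images in
$TM$ and $TN$. For two consecutive relations
\begin{equation}\label{eq:pair}
[M,A]\xrightarrow{([V],K)}[N,B]\xrightarrow{([W],L)}[P,C],
\end{equation}
we write
\[
V*W=\{(m,n,p):(m,n)\in V,\ (n,p)\in W\},\qquad \Red(m,n,p)=(m,p).
\]
We define $K*L$ and $TV*TW$ in the same way, and we set $L\circ K=\Red(K*L)$.
The pair is \textbf{transverse} at a point of $V*W$ if the projections $V\to N$
and $W\to N$ are transverse there or, equivalently, if
\[
\ind TV\cap\ker TW=0.
\]
We will use the following classical fact (see \cite[Section 2]{Wcat}).

\begin{thm}\label{thm:classical}
Near a point where the pair is transverse, $V*W$ is a manifold with tangent
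spaces $TV*TW$, and $\Red:V*W\to\overline M\times P$ is a lagrangian immersion.
\end{thm}

The next definition says what it means for the set-theoretic composite of two
germs to be a canonical relation. It makes no mention of transversality or
cleanness.

\begin{defn}
The pair \eqref{eq:pair} is \textbf{composable} if $L\circ K$ is a closed
submanifold of $A\times C$, and if there is a lagrangian submanifold
$U\subset\overline M\times P$ such that $\Red$ maps every sufficiently small
neighborhood of $K*L$ in $V*W$ onto a neighborhood of $L\circ K$ in $U$. Its
\textbf{composite} is then $W\circ V:=([U],L\circ K)$.
\end{defn}

The germ $[U]$ is unique and independent of representatives. It is the composite
constructed for micromorphisms in \cite[Section 3.3]{CDW1}. Composition with
$\graph\Psi$ is always possible, and it transports a relation by $\Psi$.

\begin{notation*}
We write $\Conn$ for the collection of all connected symplectic microfolds, and
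$\Lag$, $\Isot$ and $\Full$ for the connected ones that are lagrangian,
isotropic and full. A \textbf{family} is either $\Full$ or a collection of
symplectic microfolds that contains $\E$ and $[T^*\R,\R]$ and is closed under
isomorphisms and tensor products. We set $\bT^k=[T^*\R^k,T^*\R^k]$ in the first
case and $\bT^k=[T^*\R^k,\R^k]$ in the second. The coordinates on $T^*\R^k$ are
$(t,\tau)$, with $\tau$ in the fiber.
\end{notation*}

\begin{defn}
A class $\cC$ of canonical relations between the members of a family is
\textbf{admissible} if it contains the graphs of all isomorphisms, is closed
under tensor products, and any two consecutive relations in $\cC$ are composable
with composite in $\cC$. It is \textbf{maximal} if no other admissible class
over the same family contains it.
\end{defn}

The transpose of an admissible class is admissible.

\begin{note*}
The usual symplectic ``category'' fits in this setting. Call a relation between
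full microfolds \textbf{global} if $K=V$. An admissible class of global
relations is a class of closed lagrangian submanifolds of products that contains
the symplectomorphisms and is closed under products and set-theoretic
composition.
\end{note*}

\section{Sixteen types of morphisms}

\subsection{Definitions}

\begin{defn}
We consider four conditions \textbf{at the source} of a canonical relation
$([V],K):[M,A]\to[N,B]$:
\begin{itemize}
\item[(S)] the leg $K\to A$ is a submersion;
\item[(I)] the leg $K\to A$ is injective;
\item[(P)] the leg $K\to A$ is proper;
\item[(T)] $V$ is transverse to $A\times N$ along $K$; equivalently,
$\ker TV\cap TA^\perp=0$ along $K$.
\end{itemize}
A condition holds \textbf{at the target} of $V$ if it holds at the source of
$V^t$. A \textbf{type} is a map
\[
\epsilon:\{\mathrm S,\mathrm I,\mathrm P,\mathrm T\}\longrightarrow
\{\text{source},\text{target}\},
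\]
and $\cM_\epsilon$ is the class of relations that satisfy each condition at the
side prescribed by $\epsilon$.
\end{defn}

For cores that are not lagrangian, condition (T) has variants.

\begin{defn}
A \textbf{conormal system} $\lambda$ assigns a subspace
$\lambda_a\subset T_aA^\perp$ to every symplectic microfold $[M,A]$ and every
$a\in A$, in such a way that isomorphisms preserve these subspaces and
$\lambda_{(a,b)}=\lambda_a\times\lambda_b$. The corresponding condition at the
source is:
\begin{itemize}
\item[(T$_\lambda$)] if $(a,b)\in K$ and $(v,w)\in T_{(a,b)}V$, with
$v\in\lambda_a$ and $w\in T_bB^\perp$, then $w\in\lambda_b$, and $w=0$ only if
$v=0$.
\end{itemize}
Replacing (T) by (T$_\lambda$) in the definition of $\cM_\epsilon$ gives the
class $\cM_\epsilon^\lambda$.
\end{defn}

For $\lambda_a=T_aA^\perp$, we get back $\cM_\epsilon$.

\subsection{Examples}\label{sec:examples}

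\subsubsection*{Micromorphisms}

Let $\epsilon_0$ put (S), (I) and (P) at the target and (T) at the source. The
target leg of a relation in $\cM_{\epsilon_0}$ is a diffeomorphism onto a union
of components of $B$. When it is onto $B$, the relation has the form
\[
([V],\graph\phi),\qquad \phi:B\to A,\qquad
V\pitchfork(A\times N)\ \text{ along }\graph\phi,
\]
and we call it a \textbf{micromorphism}. If $B$ is connected, every nonempty
relation in $\cM_{\epsilon_0}$ is of this form. When $A$ and $B$ are lagrangian,
$V\cap(A\times N)$ has dimension $\dim B$ near $\graph\phi$, so it equals
$\graph\phi$ for a small representative $V$. By \cite[Proposition 3.3]{CDW1}, we
then recover exactly the micromorphisms of that paper. Among them are the unit
$\e_{[M,A]}=([A],A):\E\to[M,A]$ and the cotangent lift
$T^*\phi:[T^*A,A]\to[T^*B,B]$ of a map $\phi:B\to A$.

\subsubsection*{Restrictions}

A nonempty closed submanifold $C\subset B$ gives a \textbf{restriction}
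\[
([\Delta_N],\Delta_C):[N,B]\longrightarrow[N,C].
\]
It satisfies all the conditions at both sides, except perhaps (S) at the source.
In particular, the passage $[M,M]\to[M,A]$ from a symplectic manifold to one of
its germs is now a micromorphism.

\subsubsection*{Test relations}

Each of the following relations between lagrangian microfolds satisfies all four
conditions at both sides, except as indicated.
\[
\begin{array}{l|l|l}
&\text{relation}&\text{fails}\\ \hline
R_S&\text{the fiber }T_0^*\R:[T^*\R,\R]\to\E&\text{(S) at the source}\\
R_I&T^*\phi,\ \phi:S^1\to S^1\text{ the double cover}&\text{(I) at the source}\\
R_P&T^*\phi,\ \phi=\exp:\R\to\R&\text{(P) at the source}\\
R_T&\text{the zero section}:[T^*\R,\R]\to\E&\text{(S) and (T) at the source}\\
R_T'&T^*\phi,\ \phi:\R\to\R,\ \phi(x)=x^3&\text{(S) at the source, (T) at the target}
\end{array}
\]
The core of $R_S$ and of $R_T$ is the origin. For the last line, note that
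\begin{equation}\label{eq:cubic}
R_T'=\big\{\big((x^3,\xi),(x,3x^2\xi)\big)\big\}.
\end{equation}
Along the core $\xi=0$, the space $\ker TR'_T$ is zero, while $\ind TR_T'$ is
$\R\partial_x$ for $x=0$ and zero otherwise. We may also regard $R_I$ and $R_P$
as global relations between full microfolds, and their lines in the table remain
valid.

The table has the following consequence.

\begin{prop}\label{prop:test}
For each type $\epsilon$ and each of the four conditions, $\cM_\epsilon$
contains a test relation, or the transpose of one, that fails this condition at
the side not prescribed by $\epsilon$.
\end{prop}

\subsection{Composition}\label{sec:composition}

We begin with a standard lemma.

\begin{lem}\label{lem:embedding}
An immersion $f:X\to Y$ that is injective and proper on a closed subset $Z$ is
an embedding on a neighborhood of $Z$.
\end{lem}

\begin{proof}
Exhaust $Y$ by compact sets $Y_m\subset\operatorname{int}Y_{m+1}$, and thicken
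each compact set $Z\cap f^{-1}(Y_m\setminus\operatorname{int}Y_{m-1})$ to a
compact neighborhood whose image misses $Y_{m-2}$. The union is a closed
neighborhood $X'$ of $Z$ on which $f$ is proper. Since $f$ is locally injective,
\[
D=\{(x,x')\in X'\times X':x\ne x',\ f(x)=f(x')\}
\]
is closed. By properness, the set of $x'$ with $(z,x')\in D$ for some $z\in Z$
is closed. It misses $Z$, so we may shrink $X'$ to avoid it. The image $F$ of
$D$ in $Y$ is then closed and disjoint from $f(Z)$. Hence
$f:X'\setminus f^{-1}(F)\to Y\setminus F$ is injective and proper, and its
domain is a neighborhood of $Z$.
\end{proof}

\begin{thm}\label{thm:category}
For every type $\epsilon$ and every conormal system $\lambda$, the class
$\cM_\epsilon^\lambda$ is admissible, and its compositions are transverse along
the cores. It makes the symplectic microfolds, with arbitrary cores, into a
symmetric monoidal category. The micromorphisms form a symmetric monoidal
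subcategory of $\cM_{\epsilon_0}$.
\end{thm}

\begin{proof}
The conditions hold for graphs of isomorphisms and are preserved by tensor
products. Consider a pair \eqref{eq:pair} in $\cM_\epsilon^\lambda$. After a
transposition, we may suppose that (T$_\lambda$) is imposed at the source.

\step{First} the cores. By (S), one of $K\to B$ and $L\to B$ is a submersion, so
$K*L$ is a manifold. The map $K*L\to C$ is the composite of a base change of
$K\to B$ with $L\to C$. Submersions, injections and proper maps are stable under
base change and composition. Thus $K*L\to C$ has each of these three properties
that $\epsilon$ imposes at the target, and likewise $K*L\to A$ has those imposed
at the source. In particular, $\Red:K*L\to A\times C$ is injective and proper.

\step{Second} transversality. At a point $(a,b,c)\in K*L$, we claim that
\begin{equation}\label{eq:conormal}
(u,v,w)\in TV*TW,\quad u\in T_aA^\perp,\quad w\in T_cC^\perp
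\quad\Longrightarrow\quad v\in T_bB^\perp.
\end{equation}
Indeed, for $(u',v')\in TK\subset TV$, we have
$\omega_N(v,v')=\omega_M(u,u')=0$. So $v$ is orthogonal to the image of $TK$ in
$T_bB$, and similarly to that of $TL$. One of these images is $T_bB$, which
proves the claim.

Now let $v\in\ind TV\cap\ker TW$. Then $v\in T_bB^\perp$ by \eqref{eq:conormal}.
Condition (T$_\lambda$) for $(0,v)\in TV$ gives $v\in\lambda_b$, and the same
condition for $(v,0)\in TW$ gives $v=0$.

\step{Third} the composite. By Theorem~\ref{thm:classical} and
Lemma~\ref{lem:embedding}, $\Red$ is a lagrangian embedding on a neighborhood of
$K*L$ in $V*W$. Hence the pair is composable and $K*L\to L\circ K$ is a
diffeomorphism. The first step gives (S), (I) and (P) for the composite. A
tangent vector $(u,w)$ to $W\circ V$ with $u\in\lambda_a$ and $w\in T_cC^\perp$
lifts to some $(u,v,w)\in TV*TW$, and $v\in T_bB^\perp$ by \eqref{eq:conormal}.
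Therefore $v\in\lambda_b$ and $w\in\lambda_c$. If $w=0$, then $v=0$ and so
$u=0$. This is (T$_\lambda$).

\step{Fourth} the axioms. We have just seen that $\Red$ identifies the germ of
$V*W$ around $K*L$ with $W\circ V$. Both bracketings of a triple composite are
therefore the image, in the two outer factors, of the germ of the triple fiber
product around that of the cores. This gives associativity. The interchange law
holds because fiber products commute with products. The associativity, unit and
symmetry constraints are the graphs of the usual isomorphisms, and they are
natural because composing with a graph is transport. Finally, graphs of maps are
closed under composition and products, which gives the last statement.
\end{proof}

\section{Necessity of transversality}

A single nontransverse composite may well be smooth. We will see that this
smoothness can be destroyed by inserting between the two relations a
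symplectomorphism that depends on parameters.

For $k\ge1$, define a smooth map $g:\R^k\to\R^k$ by $g(s)=0$ for $s_1\le0$ and
\[
g(s)=e^{-1/s_1}\big(-s_1^2\sin(1/s_1),\,s_2,\dots,s_k\big)\quad\text{for }s_1>0.
\]
At the points $s^j=(1/(2\pi j),0,\dots,0)$, which tend to $0$, we have
\[
g(s^j)=0,\qquad T_{s^j}g=\gamma_j\id,\qquad \gamma_j=e^{-2\pi j}.
\]

\begin{lem}\label{lem:wild}
Let $f:X\to\R^k$ be smooth, with $f(x)=0$. If $Y=\{(y,s):f(y)=g(s)\}$ is a
submanifold of $X\times\R^k$ near $(x,0)$, then $f$ is a submersion at $x$.
\end{lem}

\begin{proof}
The equation of $Y$ is regular at $(x,s^j)$. Hence $Y$ has dimension $\dim X$
there, and its tangent space contains $\ker T_xf\times0$. By continuity, the
same holds at $(x,0)$. Since $Y$ contains $\{x\}\times\{s_1\le0\}$, the space
$T_{(x,0)}Y$ also contains $0\times\R^k$. Thus $\dim\ker T_xf+k\le\dim X$.
\end{proof}

\begin{thm}\label{thm:necessity}
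Let \eqref{eq:pair} be a pair of relations in an admissible class $\cC$. Then:
\begin{enumerate}
\item the pair is transverse along $K*L$;
\item $K*L$ is a submanifold, and $\Red$ maps it diffeomorphically onto the
closed submanifold $L\circ K$;
\item if $B$ is isotropic, the legs $K\to B$ and $L\to B$ are transverse.
\end{enumerate}
\end{thm}

\begin{proof}
For an automorphism $\Psi$ of $[N,B]\otimes\bT^k$, the relations
\[
V'=\graph\Psi\circ(V\otimes\id_{\bT^k}),\qquad W'=W\otimes\id_{\bT^k}
\]
lie in $\cC$. Let $K'$ and $L'$ be their cores. Since they are composable, there
is a lagrangian submanifold $U$ that contains the image of a neighborhood of
$K'*L'$ in $V'*W'$. In each step, $\Psi$ will be the time-one map of a complete
hamiltonian flow on $N\times T^*\R^k$, with the sign convention
$\dot t=\partial H/\partial\tau$. In the first two steps, $dH$ vanishes where
$\tau=0$, so $\Psi$ is an automorphism for either meaning of $\bT^k$. Fix
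$(a,b,c)\in K*L$.

\step{First} statement (1). We may suppose that $k=\dim N$ is positive. Choose a
compactly supported map $h:N\to\R^k$ with $h(b)=0$ and $T_bh$ invertible, and
set
\[
H(n,t,\tau)=\langle g(\tau),h(n)\rangle.
\]
Whenever $g(\tau)=0$, the point $(b,0,\tau)$ is fixed by $\Psi$. If $\tau$ is
also small, it follows that
\[
x_\tau:=\big((a,0,\tau),(c,0,\tau)\big)\in U.
\]
This applies on the half-space $\tau_1\le0$, and so
\begin{equation}\label{eq:first}
\big((0,0,\sigma),(0,0,\sigma)\big)\in T_{x_0}U\qquad\text{for all }\sigma\in\R^k.
\end{equation}
On the slice $\tau=s^j$, Hamilton's equations give
$\Psi(n,t,s^j)=(n,t+\gamma_jh(n),s^j)$. At the point of $V'*W'$ over $x_{s^j}$
with middle entry $(b,0,s^j)$, we therefore have
\begin{align*}
\ind TV'&=\{(v,\gamma_jT_bh(v),0):v\in\ind TV\},\\
\ker TW'&=\{(v,0,0):v\in\ker TW\}.
\end{align*}
These spaces meet only in $0$, so the pair $V',W'$ is transverse there. By
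Theorem~\ref{thm:classical}, $T_{x_{s^j}}U$ contains $\Red(TV'*TW')$ for large
$j$. For $v\in\ind TV\cap\ker TW$, it thus contains
$\big((0,0,0),(0,\gamma_jT_bh(v),0)\big)$. Dividing by $\gamma_j$ and passing to
the limit, we get
\begin{equation}\label{eq:second}
\big((0,0,0),(0,T_bh(v),0)\big)\in T_{x_0}U.
\end{equation}
The symplectic product of \eqref{eq:first} and \eqref{eq:second} is
$\pm\langle\sigma,T_bh(v)\rangle$. It vanishes for all $\sigma$ because $U$ is
lagrangian. Hence $v=0$.

\step{Second} statement (2). Let $(a_j,b_j,c_j)\in K*L$ be a sequence, possibly
constant, with $(a_j,c_j)\to(a,c)$. We claim that $b_j\to b$. If not, then after
passing to a subsequence there is a compactly supported function $\chi$ on $N$
that equals $1$ near $b$ and $0$ near every $b_j$. Take $k=1$ and
$H=\chi(n)\tau^2/2$, so that
\[
\Psi(b_j,t,\tau)=(b_j,t,\tau),\qquad \Psi(b,t,\tau)=(b,t+\tau,\tau).
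\]
Then $U$ contains the germs at $\tau=0$ of the curves
\[
\tau\mapsto\big((a_j,0,\tau),(c_j,0,\tau)\big),\qquad
\tau\mapsto\big((a,0,\tau),(c,\tau,\tau)\big).
\]
Differentiating and letting $j\to\infty$, we find that the tangent space to $U$
at $((a,0,0),(c,0,0))$ contains $((0,0,1),(0,0,1))$ and $((0,0,1),(0,1,1))$.
Their symplectic product is $\pm1$, a contradiction.

Thus $K*L\to L\circ K$ is a homeomorphism. By the first step, $\Red$ is a local
diffeomorphism from a neighborhood of $K*L$ in $V*W$ to a representative of
$W\circ V$. It therefore identifies the germ of $K*L$ at each point with a germ
of the submanifold $L\circ K$. This proves (2).

\step{Third} statement (3). We may suppose that $k=\dim B$ is positive. The
family is then not $\Full$, so $\bT^k=[T^*\R^k,\R^k]$. Choose Darboux
coordinates $(q,p,z)$ centered at $b$, with $p$ conjugate to $q$, in which
$B=\{p=z=0\}$. Let $\chi$ have compact support in this chart and equal $1$ near
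$b$, and set
\[
H=\chi(n)\langle g(t),p\rangle.
\]
Along $B\times\R^k$, the hamiltonian vector field is
$\chi\sum g_i(t)\partial_{q_i}$. So $\Psi$ preserves $B\times\R^k$, and near
$(b,0)$ it acts on it by $(q,t)\mapsto(q+g(t),t)$. Near
$((a,0),(b,0),(c,0))$, this identifies $K'*L'$ with
\[
\big\{\big((a',b'),(b'',c'),t\big)\in K\times L\times\R^k:\ q(b'')-q(b')=g(t)\big\}.
\]
By (2) for the pair $V',W'$, this set is a submanifold. By
Lemma~\ref{lem:wild}, the map $q(b'')-q(b')$ on $K\times L$ is a submersion at
$((a,b),(b,c))$, which is (3).
\end{proof}

\begin{note*}
Closure under tensor products is essential here. On lagrangian microfolds, the
isomorphisms and the relations $([A\times B],A\times B)$ form a category, and it
has nontransverse compositions.
\end{note*}

A first consequence is a converse to \cite[Theorem 4.2]{CDW1}.

\begin{cor}\label{cor:converse}
Let $\cC$ be an admissible class over the family of all lagrangian microfolds,
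connected or not.
\begin{enumerate}
\item If $\E$ is initial in $\cC$, with the units $\e_{[M,A]}$ as the morphisms
out of it, then every relation in $\cC$ is a micromorphism.
\item If $\cC$ contains all micromorphisms, then $\cC\subset\cM_{\epsilon_0}$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $([V],K):[M,A]\to[N,B]$ be in $\cC$, and apply Theorem~\ref{thm:necessity}
to $\e_{[M,A]}$ followed by $V$. Since $\ind T\e_{[M,A]}=TA=TA^\perp$, condition
(T) holds at the source of $V$. The fiber product of the cores is $K$, so the
target leg is a closed embedding. In case (1) it is onto, because
$V\circ\e_{[M,A]}=\e_{[N,B]}$. In case (2), follow $V$ with a micromorphism
$[N,B]\to\E$ whose core is any given point of $B$.
Theorem~\ref{thm:necessity}(3) shows that the target leg is a submersion.
\end{proof}

\section{Maximal symplectic categories}

\subsection{Homogeneity}

Theorem~\ref{thm:necessity} concerns pairs. To obtain conditions on single
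relations, we use automorphisms to move a defect of one relation onto a defect
of another.

We distinguish two \textbf{kinds} of nonzero vectors along the core of $[N,B]$:
those in $TB$ are \textbf{tangent}, and those in $TB^\perp\setminus TB$ are
\textbf{normal}. A sequence \textbf{diverges} if it eventually leaves every
compact set. The next lemma is a variant of the classical multiple transitivity
of diffeomorphism groups (see \cite{MV}).

\begin{lem}\label{lem:homogeneous}
Let $[N,B]$ be in $\Isot$ or in $\Full$. Its automorphisms act transitively on
the normal vectors. If $B$ is diffeomorphic to a product $B_0\times\R^2$, then
moreover:
\begin{enumerate}
\item they act transitively on the nonzero vectors of $TB$, on the nonzero
covectors of $B$, and on the ordered pairs of distinct points of $B$;
\item given two divergent sequences $x_j$ and $y_j$ in $B$, some automorphism
takes $x_j$ to $y_j$ for infinitely many $j$.
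\end{enumerate}
\end{lem}

\begin{proof}
In the isotropic case, use Darboux coordinates with $B=\{p=z=0\}$ as above. After
multiplication by a cutoff equal to $1$ near the origin, the functions $p_i$,
$q_ip_j$, $p_iz_j$ and $z_iz_j$ have flows that preserve $B$. The flows of the
$p_i$ move the origin to any nearby point of $B$. The others fix the origin, and
on $T_0B^\perp=\{\dot p=0\}$ they generate all the maps
\[
(\dot q,\dot z)\longmapsto(\alpha\dot q+\beta\dot z,\ \delta\dot z),\qquad
\det\alpha>0,\quad \delta\text{ symplectic}.
\]
These are transitive on the normal vectors and, if $\dim B\ge2$, on the nonzero
vectors and covectors of $B$ at the origin. In the full case there are no normal
vectors. We cut off all linear and quadratic functions in a Darboux chart, and
we use that the symplectic group is transitive on nonzero vectors and covectors.

In both cases, it follows that the endpoints of a path in $B$ are related by an
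automorphism with compact support in any given neighborhood of the path. This
proves the statements on vectors and covectors. For pairs, move the first point
into place, and then move the second along a path that avoids it.

For (2), note that each compact set $Q\subset N$ meets $B$ inside some
$Q_0\times D$, with $Q_0\subset B_0$ compact and $D$ a closed disk, and that
$B\setminus(Q_0\times D)$ is connected. For large $j$, there is thus an
automorphism with compact support outside $Q$ that takes $x_j\notin Q$ to
$y_j\notin Q$. Apply this repeatedly, with sets $Q$ whose interiors exhaust $N$
and which contain all the supports and points used before. The supports are
disjoint and locally finite, so the product of these automorphisms is the one we
want.
\end{proof}

Now let $\mathcal F$ be one of $\Lag$, $\Isot$ and $\Full$, and let $\cC$ be
admissible over a family containing $\mathcal F$. Take
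\[
V:[M,A]\to[N_1,B_1],\qquad W:[N_2,B_2]\to[P,C]
\]
in $\cC$, with both $[N_i,B_i]$ in $\mathcal F$. Using the object $\bT^2$ of
$\mathcal F$, we form $[N,B]=[N_1,B_1]\otimes[N_2,B_2]\otimes\bT^2$, to which all
of Lemma~\ref{lem:homogeneous} applies. For every automorphism $\Psi$ of
$[N,B]$, the relations
\begin{equation}\label{eq:padded}
\graph\Psi\circ(V\otimes\id\otimes\id),\qquad \id\otimes W\otimes\id
\end{equation}
are consecutive members of $\cC$. Tensoring with identities preserves the
failure of each condition, and adding zero components preserves the kind of a
vector.

\begin{lem}\label{lem:exclusion}
In this situation, none of the following can occur:
\begin{enumerate}
\item $V$ fails \textup{(I)} at the source and $W$ fails \textup{(I)} at the target;
\item $V$ fails \textup{(P)} at the source and $W$ fails \textup{(P)} at the target;
\item $\mathcal F\ne\Full$, $V$ fails \textup{(S)} at the target and $W$ fails
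\textup{(S)} at the source;
\item at some points of the cores, $\ind TV$ and $\ker TW$ contain nonzero
vectors of the same kind.
\end{enumerate}
\end{lem}

\begin{proof}
Let $K$ and $L$ be the cores of \eqref{eq:padded} for $\Psi=\id$. In each case,
Lemma~\ref{lem:homogeneous} provides a $\Psi$ for which \eqref{eq:padded}
contradicts Theorem~\ref{thm:necessity}.

In case (1), there are points $(a,x_1)\ne(a,x_2)$ in $K$ and
$(y_1,c)\ne(y_2,c)$ in $L$. If $\Psi(x_i)=y_i$, then $\Red$ is not injective on
the fiber product of the cores.

In case (2), there are divergent sequences $(a_j,x_j)$ in $K$ and $(y_j,c_j)$ in
$L$ such that $a_j$ and $c_j$ converge. Since $K$ and $L$ are closed, $x_j$ and
$y_j$ diverge. If $\Psi(x_j)=y_j$ infinitely often, then $\Red$ is not proper on
the fiber product of the cores.

In case (3), a nonzero covector of $B$ annihilates the image of a tangent space
of $K$, and another annihilates that of a tangent space of $L$. If $\Psi$ takes
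the first to the second, the legs are not transverse.

In case (4), let $\Psi$ take the first vector to the second. The pair is then not
transverse.
\end{proof}

\subsection{Classification}

Let $\kappa$ be the conormal system $\kappa_a=T_aA\cap T_aA^\perp$. On
lagrangian microfolds, (T$_\kappa$) is the same as (T).

\begin{thm}\label{thm:main}
Over $\Lag$, every admissible class is contained in one of the sixteen classes
$\cM_\epsilon$. Over $\Isot$, every admissible class is contained in one of the
thirty-two classes $\cM_\epsilon$ and $\cM_\epsilon^\kappa$. In each case, the
listed classes are distinct and are exactly the maximal admissible classes.
\end{thm}

\begin{proof}
Let $\cC$ be admissible over $\Lag$ or $\Isot$.

\step{First} choosing the sides. By Lemma~\ref{lem:exclusion}(1), either all
members of $\cC$ satisfy (I) at the source, or all satisfy it at the target. The
same holds for (P) and (S), by (2) and (3).

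Say that a kind of vector is \emph{emitted} if it occurs in $\ind TV$, and
\emph{absorbed} if it occurs in $\ker TV$, at a point of the core of some
$V\in\cC$. By Lemma~\ref{lem:exclusion}(4), no kind is both. If no kind is
absorbed, then (T) holds at the source throughout $\cC$. If none is emitted, it
holds at the target. In either case $\cC\subset\cM_\epsilon$ for some
$\epsilon$. This settles the inclusion over $\Lag$, where there are no normal
vectors.

\step{Second} the remaining case. Over $\Isot$, one kind may be emitted and the
other absorbed. After a transposition, tangent vectors are emitted and not
absorbed, and normal vectors are not emitted. We check (T$_\kappa$) at the source
of any $([W],L):[N,B]\to[P,C]$ in $\cC$. Let $(v,w)\in TW$ at a point of $L$,
with $v\in TB$ and $w\in TC^\perp$. If $w=0$, then $v=0$, since tangent vectors
are not absorbed.

Suppose that $w$ is normal. Then $v\ne0$, since normal vectors are not emitted.
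Take $V\in\cC$ that emits a tangent vector $v'$, and form \eqref{eq:padded} with
a $\Psi$ that sends $(v',0,0)$ to $(0,v,0)$. This pair is transverse by
Theorem~\ref{thm:necessity}. By Theorem~\ref{thm:classical}, its composite emits
the normal vector $(0,w,0)$, a contradiction. So $w\in TC$, and
$\cC\subset\cM_\epsilon^\kappa$ for some $\epsilon$.

\step{Third} maximality. The listed classes are admissible by
Theorem~\ref{thm:category}, so it remains to see that none contains another. For
different types, this is Proposition~\ref{prop:test}. For equal types, consider
a line through the origin as a relation $\ell:[\R^2,0]\to\E$ with core the
origin. It satisfies (S), (I) and (P) at both sides. At the source it satisfies
(T$_\kappa$) but not (T), and at the target it satisfies (T) but not
(T$_\kappa$). Thus one of $\ell$ and $\ell^t$ lies in
$\cM_\epsilon\setminus\cM_\epsilon^\kappa$, and the other lies in
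$\cM_\epsilon^\kappa\setminus\cM_\epsilon$.
\end{proof}

\begin{note*}
The count depends on connectedness. Consider the following substitute for (I):
if $(a,b),(a',b')\in K$ and $b,b'$ lie in one component of $B$, then $a,a'$ lie
in one component of $A$, and $a=a'$ only if $b=b'$. It is stable under products
and composition, and it makes $\Red$ injective on $K*L$. So the proof of
Theorem~\ref{thm:category} still applies. Each resulting class contains $R_I^t$,
which fails (I) at the target. It also contains the cotangent lift of the map
from two points to one, which fails (I) at the source.
\end{note*}

The same method applies to the usual symplectic ``category.''

\begin{thm}\label{thm:macro}
Consider the classes of closed canonical relations between connected symplectic
manifolds that contain the symplectomorphisms and are closed under products and
set-theoretic composition. Exactly four of them are maximal, and every other one
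is contained in one of these. They consist of:
\begin{enumerate}
\item the $V\subset\overline M\times N$ such that $V\to N$ is a submersion and
$V\to M$ is injective and proper;
\item those such that $V\to N$ is a proper submersion and $V\to M$ is injective;
\item the transposes of the relations in \textup{(1)};
\item the transposes of the relations in \textup{(2)}.
\end{enumerate}
\end{thm}

Apart from the requirement of surjectivity, the relations in (1) are the
reductions of \cite{Wnote}.

\begin{proof}
Condition (T) is vacuous on full microfolds, and composites of global relations
are global. So the four classes are admissible by Theorem~\ref{thm:category}.

For a global relation, (S) means $\ker TV=0$ at the source and $\ind TV=0$ at
the target. By Lemma~\ref{lem:exclusion}(1), (2) and (4), an admissible class of
global relations satisfies each of (I), (P) and (S) at a fixed side. If (S) and
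(I) hold at the same side, that leg is an open embedding. The relation is then
the graph of a local symplectomorphism, or the transpose of one, so (S) holds at
both sides. We may therefore always put (S) and (I) at opposite sides, which
leaves the four classes above.

None contains another. The zero section of $T^*S^1$, as a relation to a point,
lies in (1) and (2) only. The global relation $R_P$ lies in (2) and (3) only.
Their transposes lie in the complementary classes.
\end{proof}

\subsection{Arbitrary cores}

A general core need not be homogeneous, so Lemma~\ref{lem:exclusion} is not
directly available. Restrictions allow us to get back to it.

\begin{thm}\label{thm:maximal}
Each of the sixteen classes $\cM_\epsilon$ is maximal over $\Conn$.
\end{thm}

\begin{proof}
Let $\cC\supset\cM_\epsilon$ be admissible over $\Conn$, and let
$([V],K):[M,A]\to[N,B]$ be in $\cC$. We choose $M$ connected. After a
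transposition, $\epsilon$ puts (S) at the target, so $\cC$ contains all
restrictions between connected microfolds. We show that $V\in\cM_\epsilon$.

\step{First} condition (S). Let $(a,b)\in K$, and suppose that $k=\dim B$ is
positive. Identify a neighborhood of $b$ in $B$ with $\R^k$, with $b$ as origin.
Follow $V\otimes\id_{\bT^k}$ with the restriction to
\[
C=\{(g(t),t):t\in\R^k\}\subset B\times\R^k.
\]
The fiber product of the cores is
$\{((a',b'),t)\in K\times\R^k:b'=g(t)\}$, and it is a submanifold by
Theorem~\ref{thm:necessity}(2). By Lemma~\ref{lem:wild}, $K\to B$ is a
submersion at $(a,b)$.

\step{Second} condition (T). Suppose that $\epsilon$ puts (T) at the target, and
that $0\ne w\in\ind TV$ at $(a,b)\in K$. A lagrangian germ at $b$ tangent to $w$
is a relation $[N,B]\to\E$ with core $\{b\}$, and it lies in $\cM_\epsilon$. Its
composition with $V$ contradicts Theorem~\ref{thm:necessity}(1).

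Suppose that $\epsilon$ puts (T) at the source, and that
$0\ne v\in\ker TV\cap T_aA^\perp$ at $(a,b)\in K$. Choose
$u\in T_aM\setminus T_aA$. In the isotropic microfold
$[\overline M\times M,\Delta_A]$, both $(u,u)$ and $(0,v)$ are normal vectors, so
an automorphism takes the first to the second. The image of $\Delta_M$ under this
automorphism is a relation $[M,M]\to[M,A]$ with core $\Delta_A$, and it is
tangent to $(0,v)$. It lies in $\cM_\epsilon$, since its legs are those of a
restriction and (T) is vacuous at a full source. Again we contradict
Theorem~\ref{thm:necessity}(1).

\step{Third} conditions (I) and (P). Let $X$ be one of them, and suppose that
$V$ fails it at the side prescribed by $\epsilon$.

If this side is the target, precede $V$ with the restriction $[M,M]\to[M,A]$.
The result has core $K$ and a full source. The global relation $R_X$ lies in
$\cM_\epsilon$ and fails $X$ at the source. This contradicts
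Lemma~\ref{lem:exclusion} for $\mathcal F=\Full$.

If this side is the source, replace $V$ with $V\otimes\id_{\bT^2}$, so that
$B=B_0\times\R^2$. As in the proof of Lemma~\ref{lem:exclusion}, the failure is
exhibited by two points of $B$ or by a divergent sequence in $B$. By
Lemma~\ref{lem:homogeneous} for $[T^*B,B]$, a diffeomorphism of $B$ carries a
line $\{b_0\}\times\R\times\{0\}$ to a properly embedded line $C$ through the two
points, or through a subsequence. Follow $V$ with the restriction to $[N,C]$. The
result has core $K\cap(A\times C)$, so it still fails $X$ at the source, and its
target is isotropic. The relation $R_X^t$ between lagrangian microfolds lies in
$\cM_\epsilon$ and fails $X$ at the target. This contradicts
Lemma~\ref{lem:exclusion} for $\mathcal F=\Isot$.
\end{proof}

We end by showing that Theorem~\ref{thm:main} has no finite analog over $\Conn$.
Let $\omega_A$ be the pullback of the symplectic form to a core $A$, and let
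$\mathfrak m_a$ be the ideal of function germs on $A$ that vanish at $a$. For
$r\ge1$, set
\[
\lambda^r_a=\big\{Y(a):\ Y\text{ a vector field on }A\text{ near }a,\
\iota_Y\omega_A\in\mathfrak m_a^r\,\Omega^1_A\big\}\subset\kappa_a.
\]
Since $\omega_{A\times B}=\omega_A\oplus\omega_B$, sums of vector fields give
$\lambda^r_a\times\lambda^r_b\subset\lambda^r_{(a,b)}$. Restricting the two
components of a vector field to $A\times\{b\}$ and $\{a\}\times B$ gives the
reverse inclusion. So $\lambda^r$ is a conormal system.

\begin{thm}\label{thm:infinite}
The categories $\cM_{\epsilon_0}^{\lambda^r}$, $r\ge1$, all agree with
$\cM_{\epsilon_0}$ on lagrangian microfolds, but no admissible class over
$\Conn$ contains two of them. Hence no finite list of admissible classes over
$\Conn$ is such that every admissible class lies in a member of the list.
\end{thm}

\begin{proof}
For a lagrangian core, $\lambda^r_a=T_aA=T_aA^\perp$, which gives the first
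statement. Let $r<r'$. In $N=\R^2\times T^*\R$, with the form
$dq\wedge dp+dx\wedge d\xi$, consider the core
\[
B=\{q=x^{r+1},\ \xi=0\},\qquad \omega_B=(r+1)x^r\,dx\wedge dp.
\]
At the points where $x=0$, we have $\lambda^r=TB$ and $\lambda^{r'}=0$.

Let $V=\Delta_{\R^2}\times R_T':[N,N]\to[N,B]$, with core the graph of the map
$(q,p,x,0)\mapsto(q,p,x^3,0)$ from $B$ to $N$. By \eqref{eq:cubic}, along this
core $\ind TV$ is zero for $x\ne0$ and is $\R\partial_x\subset\lambda^r$ for
$x=0$. Since $\lambda^r=0$ on $[N,N]$, we have
$V\in\cM_{\epsilon_0}^{\lambda^r}$.

Let $W:[N,B]\to\E$ be the lagrangian plane $\{q=\xi=0\}$, with core the origin.
Since $\lambda^{r'}$ vanishes there, $W\in\cM_{\epsilon_0}^{\lambda^{r'}}$. At the
origin, $\partial_x\in\ind TV\cap\ker TW$. By Theorem~\ref{thm:necessity}, no
admissible class contains both $V$ and $W$.
\end{proof}

\end{document}
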